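# Orbital integrals and Fourier transforms with topologically nilpotent support: good primes and arbitrary depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a tamely ramified connected reductive group over a $p$-adic field $F$, with Lie algebra $\mathfrak g$. For $p$ large compared with $G$, Waldspurger described the functions on $\mathfrak g(F)$ whose orbital integrals, and those of their Fourier transforms, vanish outside the topologically nilpotent set. He also showed that they are compatible with endoscopy. We prove these results for every good prime, hence for every such $G$ when $p\ge7$. We extend the description to all Moy–Prasad depths for good primes $p\ge5$, and show that this extension is false for $p=2$ and $p=3$.

## Introduction

Let $F$ be a finite extension of $\mathbb Q_p$, and let $G$ be a connected reductive $F$-group that splits over a tamely ramified extension. Write $I(\mathfrak g(F))$ for $C_c^\infty(\mathfrak g(F))$ modulo the functions with vanishing orbital integrals. Fourier transforms will be functions on the dual $\mathfrak g^*(F)$. A point $x$ of the building $\mathcal B$ of the adjoint group and a real number $r$ determine Moy–Prasad lattices $\mathfrak g_{x,r+}\subset\mathfrak g_{x,r}$ and $\mathfrak g^*_{x,r+}\subset\mathfrak g^*_{x,r}$. Taking unions over $x$ gives sets $\mathfrak g(F)_{r+}$ and $\mathfrak g^*(F)_{r+}$. For $r=0$ these are the topologically nilpotent sets.

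We compare two spaces. The first, $FC_r(\mathfrak g(F))$, consists of the $f\in I(\mathfrak g(F))$ whose orbital integrals vanish outside $\mathfrak g(F)_{r+}$, while those of $\hat f$ vanish outside $\mathfrak g^*(F)_{(-r)+}$. The second comes from the residue field. Let $FC_{x,r}$ be the space of $G_{x,0}$-invariant functions on $\mathfrak g_{x,r}/\mathfrak g_{x,r+}$ which, together with their finite Fourier transforms, are supported on degenerate elements. For $r=0$, degenerate means nilpotent. We regard these as functions on $\mathfrak g(F)$ and put $fc_r(\mathfrak g(F))=\sum_xFC_{x,r}$. The index $r$ is dropped when it is $0$.

Waldspurger [W1] proved that $FC(\mathfrak g(F))$ is the image of $fc(\mathfrak g(F))$ when $p\ge\sup(2h(G)+1,\mathrm{rg}(G)+2)$, where $h(G)$ is the largest Coxeter number of a simple factor. The sequels [W2], [W3] also assume $p$ large, and we know of no weakening of this hypothesis. Our first result is the following.

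**Proposition A.** *Suppose that $p$ is good for $G$ and that at least one of the following holds:*

*(a) $r=0$; (b) $p\ge5$; (c) $p$ does not divide $|\pi_0(Z(G))|$.*

*Then $FC_r(\mathfrak g(F))$ is the image of $fc_r(\mathfrak g(F))$. For $r=0$ this space lies in $I_{cusp}(\mathfrak g(F))$, and only the vertices of $\mathcal B$ contribute to it.*

At depth zero we thus allow all $p$ for $SL_n$, all odd $p$ for the tame classical groups, and $p\ge7$ for $E_8$. For $SL_n$, $Sp_{2n}$ and $E_8$, the bounds of [W1] are $2n+1$, $4n+1$ and $61$. The bound in (b) is optimal.

**Proposition B.** *The image of $fc_r(\mathfrak g(F))$ is strictly smaller than $FC_r(\mathfrak g(F))$ in the following cases, in both of which $p$ is good:*

- *$F=\mathbb Q_2$, $G=SL_2$ and $-1/2<r<0$;*
- *$F=\mathbb Q_3$, $G=SU_3$ relative to $F(\sqrt{-3})$, and $1/6<r<1/2$.*

For an elliptic endoscopic datum $\mathbf G'$, let $FC(\mathfrak g(F),\mathbf G')$ consist of the elements of $FC(\mathfrak g(F))$ whose transfers to the other elliptic data vanish. If $G$ is quasi-split, the space attached to the principal datum is written $FC^{st}(\mathfrak g(F))$. For small $p$ the group $G'$ may be wildly ramified.

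**Proposition C.** *Suppose that $p$ is good for $G$.*

*(i) $FC(\mathfrak g(F))=\bigoplus_{\mathbf G'}FC(\mathfrak g(F),\mathbf G')$, and the summand is zero when $G'$ is wildly ramified.*

*(ii) If $G$ is quasi-split, the automorphisms of $G$ preserve $FC^{st}(\mathfrak g(F))$. This space maps onto the subspace of $SI(\mathfrak g(F))$ defined by the two support conditions on stable orbital integrals.*

*(iii) If $G'$ is tamely ramified, transfer is an isomorphism from $FC(\mathfrak g(F),\mathbf G')$ onto $FC^{st}(\mathfrak g'(F))^{Aut(\mathbf G')}$.*

In §12 we prove the corresponding statements on distributions for all good $p$. In [W1] they require a further bound $p\ge c(G)(2+val_F(p))$.

The starting point is the descent method of Waldspurger and DeBacker [D]. We run it with associated cocharacters [J], [P] in place of $\mathfrak{sl}_2$-triples, and we avoid nilpotent orbital integrals altogether. This gives case (c). The same condition on $p$ appears in Witte's study of Howe's conjecture in positive characteristic [Wi]. Without (c) the descent theorem can fail; Tsai [T] notes a related failure for $SL_p(\mathbb Q_p)$. We show that the obstruction is carried by wildly ramified endoscopic data. We remove it by an uncertainty principle on their centres, which refines the argument on centres in [W1, §2].

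The spaces $FC_{x,r}$ are the function-theoretic counterparts of the bi-orbital sheaves of [L2] and [LTVX]. For large $p$, Lusztig [L1] gives a basis of $FC_{x,0}$ in terms of cuspidal character sheaves. We do not use that description, and we do not extend it to small $p$.

We do not settle the bad primes. In particular, we have neither a proof nor a counterexample for the depth-zero statement with $p$ arbitrary. For $p\ge5$, the only tame groups left out are those with a factor $E_8$ at $p=5$.

## 1. Notation

The valuation $val$ of $F$ is extended to $\bar F$. We write $\mathfrak o_F$ and $\mathfrak p_F$ for the integers and the maximal ideal, $\Gamma_F$ for the Galois group, and $I_F^+$ for wild inertia. A group is *tame* if it splits over a tamely ramified extension, and *wild* otherwise. The group $G$ is always tame. We write $G_{AD}$ for its adjoint group, $G_{SC}$ for the simply connected cover of $G_{der}$, and $A_G$ for its maximal split central torus.

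The *bad* primes are $2$ if $G$ has a factor not of type $A$, $3$ if it has an exceptional factor, and $5$ if it has a factor $E_8$. The other primes are *good*.

Fix a character $\psi$ of $F$, trivial on $\mathfrak p_F$ but not on $\mathfrak o_F$, and put
$$\hat f(Y)=\int f(X)\psi(\langle X,Y\rangle)\,dX,\qquad (f,\varphi)=\int\bar f\varphi .$$
By Harish-Chandra [HC], $I(\mathfrak g(F))$ is the space of $G(F)$-coinvariants, and its elements are determined by their regular semisimple orbital integrals. The subspace $I_{cusp}(\mathfrak g(F))$ is defined by the vanishing of the non-elliptic ones. The image in $I(\mathfrak g(F))$ of a space of functions $\mathcal E$ is denoted $I\mathcal E$.

Orbital integrals and transfer on $\mathfrak g^*$ are defined through any nondegenerate invariant symmetric form. We do not ask this form to be compatible with the lattices.

## 2. Graded nilpotent elements in characteristic $p$

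In this section only, $G$ is defined over an algebraically closed field of good characteristic $p$. Fix a maximal torus $T$ and $\xi\in X_*(T_{AD})\otimes\mathbb R$. Grade $\mathfrak g$, $\mathfrak g_{SC}$ and $\mathfrak g_{AD}$ by $\mathbb R/\mathbb Z$, with the torus in degree $0$ and the root space of $\alpha$ in degree $\alpha(\xi)$. Write $\mathfrak g[t]$ for the piece of degree $t$. Let $G_\xi\subset G_{AD}$ be generated by $T_{AD}$ and the root subgroups of degree $0$. The superscript $\lambda>0$ denotes the sum of the positive weight spaces of a cocharacter $\lambda$.

**Lemma.** *Let $X\in\mathfrak g[s]$ be the image of a nilpotent element $N\in\mathfrak g_{SC}[s]$. There is a cocharacter $\lambda$ of $G_\xi$ such that $X\in\mathfrak g^{\lambda>0}$ and, for all $t$,*
$$\mathfrak g[t]^{\lambda>0}\subset[\mathfrak g_{AD}[t-s],X].$$

*Proof.* We may assume $N\ne0$. Let $H$ be obtained from $G_{SC}$ by replacing each factor $SL_n$ by $GL_n$. Its derived group is simply connected, $p$ is good for it, and $\mathfrak h$ has a nondegenerate invariant form. Under these hypotheses one has the following ([J, 2.9, 5.3, 5.9], [P, Theorem A]).

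(1) There is a cocharacter $\lambda$ of $H$ for which $N$ has weight $2$. The centralizer scheme of $N$ is smooth and is contained in the parabolic subgroup $P$ defined by $\lambda$.

Therefore $[\mathfrak h,N]=(\ker\mathrm{ad}\,N)^\perp\supset\mathfrak p^\perp=\mathfrak h^{\lambda>0}$. The action of $\mathfrak h$ on $\mathfrak g_{SC}$ factors through $\mathfrak g_{AD}$, and $\mathfrak g_{SC}\to\mathfrak g$ is bijective on root spaces. So
$$(2)\qquad X\in\mathfrak g^{\lambda>0}\subset[\mathfrak g_{AD},X].$$
These relations persist if $\lambda$ is replaced by a $P$-conjugate.

Lift $\xi$ to $X_*(T_H)\otimes\mathbb R$. Let $\Delta\subset T_H$ be the diagonalizable group scheme whose character group is the image of $\xi:X^*(T_H)\to\mathbb R/\mathbb Z$. It need not be smooth. It normalizes the line through $N$. Locally for the flat topology, any point of this normalizer is the product of a point of $\lambda(\mathbb G_m)$ and a point of the centralizer. Hence $\Delta\subset P$ by (1).

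The unipotent radical of $P$ is filtered by $\Delta$-modules, and $H^1(\Delta,\cdot)$ vanishes on these. So $\Delta$ lies in a Levi factor of $P$. After conjugation in $P$, the cocharacter $\lambda$ commutes with $\Delta$. Its image in $G_{AD}$ then lies in $G_\xi$, and we take homogeneous components in (2). $\square$

## 3. Moy–Prasad lattices

Let $E/F$ be a tame finite Galois extension splitting $G$, with group $\Gamma$. The ring $\mathfrak o_E$ contains an element of trace $1$. The building $\mathcal B$ is the set of $\Gamma$-fixed points in the building $\mathcal B_E$. With indices normalized by $val$, the lattices over $F$ are the $\Gamma$-invariants of those over $E$. The lattice $\mathfrak g^*_{x,r}$ is the annihilator of $\mathfrak g_{x,(-r)+}$ for $\psi$. The sets $\mathfrak g(F)_{r+}$ and $\mathfrak g^*(F)_{r+}$ are open and closed. For these facts see [AD], [BKV], [KP].

The root space decomposition in an apartment gives the next two assertions, for $\mathfrak g^*$ as well as for $\mathfrak g$.

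(1) If $(y,r')$ is close to $(x,r)$, then $\mathfrak g_{x,r+}\subset\mathfrak g_{y,r'+}\subset\mathfrak g_{y,r'}\subset\mathfrak g_{x,r}$.

(2) If $y\in[x,z]$, then $\mathfrak g_{x,r}\cap\mathfrak g_{z,r}\subset\mathfrak g_{y,r}$ and $\mathfrak g_{y,r+}\subset\mathfrak g_{x,r+}+\mathfrak g_{z,r+}$. If moreover $y\neq x$, then $\mathfrak g_{x,r}\cap\mathfrak g_{z,r+}\subset\mathfrak g_{y,r+}$.

Thus the points $y\in\mathcal B_E$ such that $\mathfrak g(E)_{y,r'}$ contains a given element form a closed convex set. A nonempty closed convex $\Gamma$-stable set contains a fixed point. We obtain the following consequences, again also for $\mathfrak g^*$.

(3) $\mathfrak g(F)_{r+}=\mathfrak g(F)\cap\mathfrak g(E)_{r+}$.

(4) The set $\mathfrak g_{x,r}\cap\mathfrak g(F)_{r+}$ is a union of cosets of $\mathfrak g_{x,r+}$.

These cosets are called *degenerate*. For $r=0$ the quotient is $\mathfrak g_x(\mathbb F_q)$, where $G_x$ is the reductive group attached to $x$, and the degenerate elements are the nilpotent ones. In the dual space they are the linear forms that vanish on a parabolic subalgebra.

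The Moy–Prasad isomorphism for tame groups [A, §1.6] gives:

(5) For $u>0$ and $W\in\mathfrak g_{AD,x,u}$, there is $g\in G_{AD,x,u}$ such that $gXg^{-1}\equiv X+[W,X]$ modulo $\mathfrak g_{x,(s+u)+}$, for all $s$ and all $X\in\mathfrak g_{x,s}$.

Let $\mathcal A$ be the cokernel of $G(F)\to G_{AD}(F)$. It is a finite abelian group, and it acts on $I(\mathfrak g(F))$. Given an apartment of $\mathcal B$, choose a tame maximal torus $S\subset G_{AD}$ containing the corresponding split torus. For $x$ in this apartment, $\mathfrak g_{AD,x,u}$ is the sum of $\mathfrak s(F)_u$ and the image of $\mathfrak g_{x,u}$. Under condition (c) it is just the image of $\mathfrak g_{x,u}$. Both statements are clear over $E$, and descend by taking traces. Successive approximation gives:

(6) The image $\mathcal A^+$ of $G_{AD,x,0+}$ in $\mathcal A$ equals that of $S(F)_{0+}$. It is independent of $x$, and it is trivial under condition (c).

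**Lemma.** *Suppose $p$ good. Let $s<t$ and $X\in\mathfrak g_{x,s}\cap\mathfrak g(F)_{s+}$. There is $y\in\mathcal B$ such that $X\in\mathfrak g_{y,s+}$ and*
$$\mathfrak g_{x,t+}\subset\mathfrak g_{y,t+}\subset[\mathfrak g_{AD,x,t-s},X]+\mathfrak g_{x,t+}.$$

*Proof.* Choose $z$ with $X\in\mathfrak g_{z,s+}$, and an apartment of $\mathcal B_E$ containing $x$ and $z$. Let $k$ be the residue field of $E$ and $e=e(E/F)$. A Chevalley basis and a uniformizer identify $\mathfrak g(E)_{x,u}/\mathfrak g(E)_{x,u+}$ with $\mathfrak g_k[eu]$, for the grading of §2 defined by $\xi=ex$. This respects brackets and the action of the parahoric subgroup.

The reduction $\bar X$ lies in the sum of the root spaces that are positive on $z-x$. So Lemma 2 applies to it and provides a cocharacter $\lambda$. After an unramified extension of $E$, we have $\lambda=\bar g\lambda_0\bar g^{-1}$, with $g\in G_{SC}(E)_{x,0}$ and $\lambda_0$ a cocharacter of the torus of the apartment. Put $y_0=g(x+\epsilon\lambda_0)$ with $\epsilon>0$ small. For $u=s,t$, the lattice $\mathfrak g(E)_{y_0,u+}$ is the preimage of $\mathfrak g_k[eu]^{\lambda>0}$. Hence there is $s'>s$ such that $y=y_0$ satisfies
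$$X\in\mathfrak g(E)_{y,s'},\qquad \mathfrak g(E)_{y,t+}\subset[\mathfrak g_{AD}(E)_{x,t-s},X]+\mathfrak g(E)_{x,t+}.$$

By (1) and (2), these conditions define a closed convex $\Gamma$-stable subset of $\mathcal B_E$. It contains a point $y_1\in\mathcal B$. If $y_1=x$, take $y=x$. Otherwise take $y\in\,]x,y_1]$ close to $x$. Then (1) and (2) give the required relations over $E$. Multiplying by an integer of trace $1$ and taking traces gives them over $F$. $\square$

## 4. Eigenvalues

Let $T$ be any maximal $F$-torus of $G$, and regard $\mathfrak t^*$ as the $T$-fixed part of $\mathfrak g^*$. For $X\in\mathfrak t(F)\subset X_*(T)\otimes\bar F$, let $val(X)$ be the least valuation of its coordinates in a basis of $X_*(T)$. Define $val(Y)$ for $Y\in\mathfrak t^*(F)$ in the same way, using $X^*(T)$.

Following Herpel [H], call $p$ *pretty good* if it is good and divides neither $|\pi_0(Z(G))|$ nor $|\pi_1(G_{der})|$. Equivalently, $X^*(T)/\mathbb Z\Psi$ and $X_*(T)/\mathbb Z\Psi^\vee$ have no $p$-torsion for any set $\Psi$ of roots. Statements close to the next lemma can be found in [AFV].

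**Lemma.** *(i) If $X\in\mathfrak t(F)\cap\mathfrak g(F)_{r+}$, then $val(X)>r$. The same holds in $\mathfrak g^*$.*

*(ii) If $p$ is pretty good, both converses hold.*

*Proof.* (i) Extend scalars so that $T$ splits, and let $TU$ be a Borel subgroup. Suppose $X\in\mathfrak g_{x,r+}$, and write $x=ux_0$ with $u\in U(F)$ and $x_0$ in the apartment of $T$. Then $u^{-1}Xu\in\mathfrak g_{x_0,r+}$ has component $X$ in $\mathfrak t$. The dual case is identical.

(ii) By 3(3) we may assume $G$ split. Suppose $val(X)>r$ and $X\notin\mathfrak g(F)_{r+}$. By 3(1) and cocompactness, there is a largest $s\le r$ such that $X$ belongs to some $\mathfrak g_{x,s}$.

Embed the Chevalley group scheme in some $GL(V)$, and filter $V$ by means of $x$. The eigenvalues of $X$ have valuation $>s$, so $X^m$ raises the filtration by more than $ms$ for large $m$. Hence $\bar X\in\mathfrak g_k[s]$ is nilpotent. The map $\mathfrak g_{SC,k}\to\mathfrak g_k$ is injective, and its image contains the nilpotent elements. So Lemma 2 applies to $\bar X$. The construction of $y_0$ in §3, with 3(3), gives $X\in\mathfrak g(F)_{s+}$, a contradiction.

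For $\mathfrak g^*$ it suffices to find an invariant form that is perfect on the Chevalley lattice over $\mathbb Z_p$. Let $c_\alpha\in\{1,2,3\}$ be the squared length of $\alpha^\vee$ divided by that of a short coroot of the same factor. It is prime to $p$. Over $\mathbb Z_p$, the map $\alpha^\vee\mapsto c_\alpha\alpha$ identifies the coroot and root lattices, which are direct summands of $X_*$ and $X^*$.

This prescribes the first rows of a symmetric matrix, and these rows are independent modulo $p$. Complete it to an invertible symmetric matrix. The resulting form on $X_*\otimes\mathbb Z_p$ is Weyl-invariant. Its invariant extension to $\mathfrak g$ pairs opposite Chevalley vectors to $\pm c_\alpha$, so it is perfect. $\square$

## 5. Some spaces of functions

Fix $r$. On $C_c^\infty(\mathfrak g(F))$, let $\mathbf p$ be multiplication by the characteristic function of $\mathfrak g(F)_{r+}$. Let $\mathbf q$ be the operator that multiplies $\hat f$ by the characteristic function of $\mathfrak g^*(F)_{(-r)+}$; operators of this kind are studied in [BKV]. Both are self-adjoint idempotents commuting with $G_{AD}(F)$. They descend to $I(\mathfrak g(F))$, where their common fixed space is $FC_r(\mathfrak g(F))$. Put
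$$\mathcal C_x=C(\mathfrak g_{x,r}/\mathfrak g_{x,r+}),\qquad \mathcal H_{r,r+}=\sum_x\mathcal C_x,\qquad \mathcal H_{r+}=\sum_xC_c(\mathfrak g(F)/\mathfrak g_{x,r+}).$$

By 3(4), $\mathbf p$ and $\mathbf q$ preserve $\mathcal C_x$, and $FC_{x,r}$ is the $G_{x,0}$-invariant part of their common fixed space there. In particular $Ifc_r(\mathfrak g(F))\subset FC_r(\mathfrak g(F))$. By 3(1) and cocompactness, $I\mathcal H_{r,r+}$ is finite-dimensional. It is fixed by $\mathcal A^+$, since $G_{AD,x,0+}$ acts trivially on $\mathcal C_x$.

**Lemma.** *(i) For $f\in I\mathcal H_{r,r+}$, the sequence $(\mathbf{pq})^nf$ converges to an element of $Ifc_r(\mathfrak g(F))$.*

*(ii) $FC_{x,0}=0$ unless $x$ is a vertex and $A_G=1$.*

*(iii) Let $r=0$, let $s$ be a vertex and let $f\in FC_{s,0}$. Then $f$ is a cuspidal function on $\mathfrak g_s(\mathbb F_q)$, and it is orthogonal to $\mathcal C_x$ for $x\ne s$. For every $\varphi\in C_c^\infty(\mathfrak g(F))$, the function $g\mapsto({}^gf,\varphi)$ on $G(F)$ has compact support.*

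*Proof.* (i) On the finite-dimensional Hilbert space $\mathcal C_x$, the powers of $\mathbf{pq}$ converge to the orthogonal projection onto the common fixed space. Averaging the limit over $G_{x,0}$ does not change its class in $I(\mathfrak g(F))$.

(ii) In the other cases $G_x$ has a nontrivial central torus. Let $z\neq0$ be a rational element of its Lie algebra, and let $f\in\mathcal C_x$ be fixed by $\mathbf p$ and $\mathbf q$. The degenerate linear forms vanish on $z$, so $f$ is invariant under translation by $z$. But $X$ and $X+z$ are never both nilpotent. So $f=0$.

(iii) A proper parabolic subgroup $P=MU$ of $G_s$ corresponds to a point $y$ near $s$, not a vertex, with $\mathcal C_y=C((\mathfrak p/\mathfrak u)(\mathbb F_q))$. The orthogonal projection $\mathcal C_s\to\mathcal C_y$ commutes with $\mathbf p$ and $\mathbf q$. It kills $f$ by the proof of (ii). This is cuspidality.

Now let $\varphi\in C(\mathfrak g_{x,-m}/\mathfrak g_{x,m+})$ with $m\ge0$. In an apartment containing $s$ and $x$, choose simple roots of $G_s$ for which $x-s$ is dominant. Suppose one of them takes a value $>m$ on $x-s$, and let $P$ be the associated maximal parabolic subgroup. The reduction of $\mathfrak g_{s,0}\cap\mathfrak g_{x,-m}$ lies in $\mathfrak p$, and that of $\mathfrak g_{s,0}\cap\mathfrak g_{x,m+}$ contains $\mathfrak u$. Hence $(f,\varphi)=0$.

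This applies whenever $s$ is far from $x$, and for $m=0$ whenever $s\ne x$. Since $A_G=1$ if $f\neq0$, both remaining assertions follow. $\square$

For $f\in fc(\mathfrak g(F))$ we can therefore define an invariant distribution
$$D^G_f(\varphi)=\int_{G(F)}({}^gf,\varphi)\,dg .$$
Let $s$ run through representatives of the $G(F)$-orbits of vertices, and let $K_s^\dagger$ be the stabilizer of $s$. By (iii), the form $(f,\varphi)\mapsto D_f^G(\varphi)$ is positive definite on $\bigoplus_sFC_{s,0}^{K_s^\dagger}$. So

(1) the map $\bigoplus_sFC_{s,0}^{K_s^\dagger}\to Ifc(\mathfrak g(F))$ is bijective.

## 6. DeBacker's descent for good primes

The first assertion below is the analogue of the injectivity statement in [D, Theorem 2.1.5].

**Proposition.** *Suppose $p$ good. Let $D\in I(\mathfrak g(F))^*$ be invariant under $\mathcal A^+$ and supported in $\mathfrak g(F)_{r+}$. If $D$ vanishes on $\mathcal H_{r,r+}$, then it vanishes on $\mathcal H_{r+}$. Consequently $\mathbf{pq}f\in I\mathcal H_{r,r+}$ for every $f\in I(\mathfrak g(F))$ fixed by $\mathcal A^+$.*

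*Proof.* We evaluate $D$ on sets through their characteristic functions. Let $\Sigma$ be the set of real numbers $s$ for which there are $x\in\mathcal B$ and $X\in\mathfrak g_{x,s}$ with $D(X+\mathfrak g_{x,r+})\ne0$. By hypothesis every element of $\Sigma$ is $<r$. Suppose $\Sigma$ is nonempty and put $s=\sup\Sigma$.

Choose such triples $(s_n,x_n,X_n)$ with $s_n\to s$. After conjugating and extracting a subsequence, we may assume $x_n\to x$. For large $n$, 3(1) shows that $X_n+\mathfrak g_{x_n,r+}$ is a finite union of cosets of $\mathfrak g_{x,r+}$ contained in $\mathfrak g_{x,s}$. One of them, say $X+\mathfrak g_{x,r+}$, is not killed by $D$. Thus $s\in\Sigma$ and $s<r$.

We may choose $X$ in the support of $D$, so that $X\in\mathfrak g(F)_{s+}$. Let $y$ be given by Lemma 3 with $t=r$. By 3(5), the cosets of $\mathfrak g_{x,r+}$ in $X+\mathfrak g_{y,r+}$ are all conjugate under $G_{AD,x,r-s}$, and this group fixes $D$. Therefore
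$$D(X+\mathfrak g_{y,r+})=[\mathfrak g_{y,r+}:\mathfrak g_{x,r+}]\,D(X+\mathfrak g_{x,r+})\ne0 .$$
Since $X\in\mathfrak g_{y,s+}$, this contradicts the definition of $s$.

For the last assertion, let $\mathrm{Av}$ be the average over $\mathcal A^+$, and let $D$ be any linear form vanishing on $I\mathcal H_{r,r+}$. The first assertion applies to $D\circ\mathrm{Av}\circ\mathbf p$. The image of $\mathbf q$ lies in $\mathcal H_{r+}$, because a compactly supported function on $\mathfrak g^*(F)_{(-r)+}$ is a finite sum of functions supported in lattices $\mathfrak g^*_{x,-r}$. Hence $D(\mathbf{pq}f)=0$. $\square$

## 7. Endoscopy

We use the Lie algebra form of [MW, Chapter I], with the notation of [W1, §10]. For an elliptic datum $\mathbf G'$, write $f^{\mathbf G'}\in SI(\mathfrak g'(F))$ for the transfer of $f$. Here $SI$ is the quotient by the functions with vanishing stable orbital integrals. Let $J^G_{ell}$ be the elliptic scalar product. The following facts hold for every $p$.

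(1) An element of $I(\mathfrak g(F))$ is zero if all its transfers are zero. There is a $J^G_{ell}$-orthogonal decomposition $I_{cusp}(\mathfrak g(F))=\bigoplus I_{cusp}(\mathfrak g(F),\mathbf G')$, each summand being defined by the vanishing of the other transfers. Transfer maps this summand isomorphically onto $I^{st}_{cusp}(\mathfrak g'(F))^{Aut(\mathbf G')}$, and under this isomorphism $J^G_{ell}=c(G,\mathbf G')J^{G'}_{ell}$ for a constant $c(G,\mathbf G')>0$. For $f$ in the summand, the orbital integral at $X$ is a linear combination of stable orbital integrals of $f^{\mathbf G'}$ at elements corresponding to $X$. See [MW, I.4.11, I.4.17].

(2) The Fourier transform preserves $I_{cusp}$, descends to $SI$, and commutes with transfer up to a nonzero constant. See [W4], [N] and [KV, Theorem 4.1.3].

(3) Lift the adjoint image of the semisimple element of $\mathbf G'$ to $\mathbf s\in\hat G_{SC}$. For the Galois action on the dual torus coming from $G'$, one has $\sigma(\mathbf s)=a(\sigma)\mathbf s$, where $a$ is a cocycle with values in $Z(\hat G_{SC})$. It defines a character $\omega$ of $G_{AD}(F)$. With a suitable sign convention, $({}^gf)^{\mathbf G'}=\omega(g)f^{\mathbf G'}$. See [MW, I.2.7].

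**Lemma.** *(i) The following are equivalent: $G'$ is tame; $a$ is trivial on $I_F^+$; $\omega$ is trivial on $\mathcal A^+$.*

*(ii) Suppose $p$ good and $G'$ tame. If regular semisimple elements $X\in\mathfrak g(F)$ and $X'\in\mathfrak g'(F)$ correspond, then $X\in\mathfrak g(F)_{r+}$ if and only if $X'\in\mathfrak g'(F)_{r+}$. The same holds in the duals.*

*Proof.* (i) An element $\sigma\in I_F^+$ acts on the dual torus through a Weyl element $w_\sigma$ that preserves a positive system for $\hat G'$. By Steinberg's connectedness theorem, the stabilizer of $\mathbf s$ in the Weyl group is the Weyl group of $\hat G'$. So $a(\sigma)=1$ if and only if $w_\sigma=1$. This is the first equivalence.

The restriction of $\omega$ to the tame torus $S$ of 3(6) has parameter $a$. It is trivial on $S(F)_{0+}$ exactly when this parameter is trivial on $I_F^+$ [Y, Theorem 7.10]. This is the second equivalence.

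(ii) By 3(3) we may assume $G$ and $G'$ split. Write $G=G_1/C$, where $C$ is a split central torus and $G_{1,der}$ is simply connected. Embed $G_1$ in a split group $\tilde G$ with connected centre and the same derived group. Replacing the roots of $G$ by those of $G'$ in these root data gives groups $G'_1\subset\tilde G'$ with $G'=G'_1/C$. The prime $p$ is pretty good for $\tilde G$, hence for $\tilde G'$.

The lattices of $\mathfrak g$ and $\mathfrak g^*$ are induced from those of $\tilde{\mathfrak g}$ and $\tilde{\mathfrak g}^*$ by passing to subquotients. By Lemma 4, an element $X\in\mathfrak t(F)$ lies in $\mathfrak g(F)_{r+}$ if and only if it has a lift in $\mathfrak t_1(F)\subset\tilde{\mathfrak t}(F)$ of valuation $>r$. Likewise $Y\in\mathfrak t^*(F)$ lies in $\mathfrak g^*(F)_{r+}$ if and only if its pullback to $\mathfrak t_1$ has an extension in $\tilde{\mathfrak t}^*(F)$ of valuation $>r$. The same criteria hold for $G'$. They involve only the tori, which the correspondence identifies. $\square$

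## 8. Wildly ramified endoscopic data

**Proposition.** *Suppose that $p$ is good, and that $r=0$ or $p\ge5$. If $G'$ is wild, then $f^{\mathbf G'}=0$ for all $f\in FC_r(\mathfrak g(F))$.*

*Proof.* Call $X'\in\mathfrak g'(F)$ *relevant* if it corresponds to a regular semisimple element of $\mathfrak g(F)_{r+}$. Define relevant elements $Y'\in\mathfrak g'^*(F)$ in the same way, using $\mathfrak g^*(F)_{(-r)+}$. It suffices to find $Z\in\mathfrak z(G')(F)$ such that

(1) $\langle Z,Y'\rangle\in\mathfrak p_F$ for every relevant $Y'$;

(2) $X'$ and $X'+Z$ are never both relevant.

Indeed, by (1) and 7(2), the element $f^{\mathbf G'}$ is invariant under translation by $Z$. By (2), its stable orbital integrals then vanish on a dense set.

We identify the cocharacter lattices of the maximal tori of $G$ and $G'$ with a single lattice $X_*$. By Lemma 7, $a$ is nontrivial on $I_F^+$ in some geometric simple factor. The centre of its simply connected cover has order divisible by $p$. Since $p$ is good, this factor has type $A_{n-1}$ with $p\mid n$. Let $K$ be its field of definition, a tame extension of $F$.

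The corresponding summand of $X_*\otimes\mathbb Q$ is $\mathbb Q^n/\mathbb Q(1,\dots,1)$. The group $\Gamma_K$ acts on it by permutations multiplied by a tame character $\epsilon$ of order at most $2$. Choose $\delta\in\bar F^\times$ with $\sigma\delta=\epsilon(\sigma)\delta$.

In this factor $\mathbf s$ is a diagonal matrix. For each of its eigenvalues $\zeta$, let $b_\zeta\in X_*\otimes\mathbb Q$ be the class of the characteristic function of the block of indices carrying $\zeta$. The roots of $G'$ vanish on $b_\zeta$, and for $\sigma\in\Gamma_K$,
$$\sigma(b_\zeta)=\epsilon(\sigma)b_{\sigma\cdot\zeta},\qquad\sigma\cdot\zeta=a(\sigma)^{-1}\zeta^{\epsilon(\sigma)}.$$
Wild inertia multiplies the eigenvalues by a group of roots of unity containing $\mu_p$. Fix $\zeta$. Let $L\supset L_1$ be the fields corresponding to the stabilizers in $\Gamma_K$ of $\zeta$ and of the set $\mu_p\zeta$. Then $L/L_1$ is totally ramified of degree $p$, and $L(\delta)/L_1(\delta)$ is cyclic.

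Write $p-1+w$ for the exponent of the different of $L/L_1$, and $tr$ for its trace. Then
$$(3)\qquad tr(\mathfrak p_L^i)=\mathfrak p_{L_1}^{\lceil(i+w)/p\rceil}.$$
So $tr(y)\in\mathfrak p_{L_1}$ whenever $val_L(y)>-w$. Also, $L$ contains an element of trace $0$ and valuation $j$ whenever $j\not\equiv-w\pmod p$.

Let $e_0\in\{1,2\}$ be the ramification index of $L_1(\delta)/L_1$. By transitivity of the different, the invariant $w$ of $L(\delta)/L_1(\delta)$ is $e_0w$. As that extension is cyclic and wildly ramified, $e_0w$ is a positive multiple of $p-1$.

Choose a tame Galois extension $E/F$ splitting $G$ and containing $K(\delta)$. Over $E$, the lattices of $\mathfrak{pgl}_n$ and $\mathfrak{sl}_n^*$ are the images of those of $\mathfrak{gl}_n$ and $\mathfrak{gl}_n^*$. Apply Lemma 4(i) to $GL_n$. For relevant $X'$, with coordinates $X'_i$ of sum $0$ in our factor, we get

(4) there is $c\in E$ such that $val(X'_i+c)>r$ for all $i$.

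For relevant $Y'$ we get $c\in E$ with $val(\langle b_\zeta,Y'\rangle+c)>-r$. Put $\eta=\delta\langle b_\zeta,Y'\rangle\in L$ and $\varrho=e(L/F)(r-val(\delta))$. Then $\eta$ is the sum of an element of $E$ and an element of $LE$ with $val_L>-\varrho$. Multiply by an integer of $E$ whose trace to $E\cap L$ is $1$, and take the trace from $LE$ to $L$. Since $E$ is tame, $E\cap L\subset L_1$. We obtain

(5) $\eta\in L_1+y$ for some $y\in L$ with $val_L(y)>-\varrho$.

For $z\in L$ with $tr(z)=0$, set
$$Z(z)=\sum_{\sigma\in\Gamma_F/\Gamma_L}\sigma(b_\zeta\otimes\delta z)\ \in\ \mathfrak z(G')(F).$$
Its coordinates in the block of $\zeta$ equal $\delta z$. Moreover $\langle Z(z),Y'\rangle=tr_{L/F}(z\eta)=tr_{L/F}(zy)$. We claim:

(6) if $[\varrho-w,\varrho]$ contains an integer $j\not\equiv0,-w\pmod p$, then a suitable $Z$ exists.

Take $z$ of trace $0$ and valuation $j$, and put $Z=Z(z)$. Then $val_L(zy)>-w$, which gives (1). If (2) failed, (4) would give $c\in E$ with $val(\delta z+c)>r$. As $val(\delta z)\le r$, this forces $val(z)\in val(E^\times)\subset\mathbb Z_{(p)}$. But $val(z)=j/e(L/F)$, with $p\nmid j$ and $p\mid e(L/F)$. This proves (6).

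The interval in (6) contains at least $w$ consecutive integers, and $w+1$ if $\varrho\in\mathbb Z$. For odd $p$, any three consecutive integers include a suitable $j$.

*The case $p\ge5$.* Here $w\ge(p-1)/2\ge2$. If $w\ge3$ we are done. If $w=2$, two consecutive integers cannot have the residues $0$ and $-2$, so (6) applies again.

*The case $p=3$, $r=0$.* If $e_0=1$, then $\varrho\in\mathbb Z$ and $w\ge2$, and we are done. If $e_0=2$, then $\varrho\in\frac32+3\mathbb Z$. The sign of the action of $\Gamma_{L_1}$ on $\mu_3\zeta$ is $\epsilon$, so the discriminant of $L/L_1$ is $\delta^2$ times a square. Its valuation $w+2$ is therefore odd. If $w\ge3$ we are done. If $w=1$, take $j=\varrho-\frac12\equiv1\pmod 3$.

*The case $p=2$, $r=0$.* Now $\epsilon$ is unramified, and we can choose $\delta=2\theta-1$ with $\theta$ integral. Then $\varrho=0$. If $w$ is even, take $j=-1$.

Suppose $w$ is odd. By (3) there is $u\in L$ of trace $1$ and valuation $-w$. Applying (3) to $tr(1)=2$ gives $val_L(2)>w$. Choose $\tau\in I_F^+\cap\Gamma_{L_1}$ nontrivial on $L$. The blocks of $\zeta$ and $-\zeta$ have the same size, so $\lambda=b_\zeta-b_{-\zeta}$ belongs to $X_*$. With $\sigma$ running through representatives of $\Gamma_F/\Gamma_{L_1}$, we have
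$$Z(z)=\sum_\sigma\sigma(\lambda\otimes\delta z).$$
Put $\nu=\sum_\sigma\sigma(\lambda)\in X_*$.

If $\nu\notin2X_*$, take $Z=Z(2u-1)$. Both $\delta$ and $2u-1$ reduce to $1$. So $Z$ is integral, with nonzero reduction $\nu$, and $val(Z)=0$. Then (1) and (2) follow from Lemma 4(i).

If $\nu\in2X_*$, take
$$Z=Z(u-\tfrac12)=\sum_\sigma\sigma(\lambda\otimes\delta u)-\Big(\sum_\sigma\sigma(\lambda\otimes\theta)-\frac\nu2\Big).$$
The term in parentheses is integral. By Lemma 4(i), its pairing with a relevant $Y'$ has positive valuation. By (5), $\delta\langle\lambda,Y'\rangle=y-\tau y=2y-tr(y)$, and this has $val_L>w$ by (3). So each term of the first sum also pairs with $Y'$ to an element of positive valuation. This gives (1).

If (2) failed, (4) would give $val(\delta u+c)>0$ for some $c\in E$. Then $val(u)=-w/e(L/F)$ would lie in $\mathbb Z_{(2)}$, which is false. $\square$

## 9. The spaces $FC_r(\mathfrak g(F))$

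*Proof of Proposition A.* Let $f\in FC_r(\mathfrak g(F))$. We first show that $\mathcal A^+$ fixes $f$. Under (c) this follows from 3(6). Under (a) or (b), let $g\in G_{AD,x,0+}$. The transfer of ${}^gf-f$ to $\mathbf G'$ is $(\omega(g)-1)f^{\mathbf G'}$. It vanishes by Lemma 7(i) if $G'$ is tame, and by Proposition 8 if $G'$ is wild. So ${}^gf=f$ by 7(1).

Proposition 6 now gives $f=\mathbf{pq}f\in I\mathcal H_{r,r+}$. The sequence $(\mathbf{pq})^nf$ is constant, so $f\in Ifc_r(\mathfrak g(F))$ by Lemma 5(i). The opposite inclusion was noted in §5.

Let $r=0$. By 5(1), we have an isomorphism
$$\bigoplus_sFC_{s,0}^{K_s^\dagger}\simeq FC(\mathfrak g(F)).$$
Finally, let $M$ be a proper Levi subgroup. The constant term $f_M\in I(\mathfrak m(F))$ has the same normalized orbital integrals as $f$ at $G$-regular elements, and its formation commutes with the Fourier transform.

Let $Z\in\mathfrak z(M)(F)$ be defined by a primitive element of $X_*(A_M)$, so that $val(Z)=0$. By Lemma 4(i), $Z$ has the properties 8(1) and 8(2), with $M$ in place of $G'$. As in §8, $f_M$ is invariant under translation by $Z$, and hence is zero. Thus $f\in I_{cusp}(\mathfrak g(F))$. $\square$

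## 10. Two counterexamples

*Proof of Proposition B.* In the first case take $\delta=1$ and $L=F(\sqrt{-1})$. In the second take $\delta=\sqrt{-3}$ and $L=F[X]/(X^3+3X+3)$. The discriminant $-351$ of this polynomial is $\delta^2$ times a square in $\mathbb Q_3$. In both cases $L/F$ is totally ramified of degree $p$, with $w=1$ in the notation of 8(3).

Identify the $p$ embeddings of $L$ with $\mu_p$. The Galois group acts by maps $\zeta\mapsto c\,\zeta^{\epsilon(\sigma)}$, where $\epsilon$ is the character of $F(\delta)/F$. So the class in $PGL_p(\mathbb C)$ of the diagonal matrix with entries $\mu_p$ defines an elliptic endoscopic datum $\mathbf G'$. The group $G'$ is a wild torus. If $L^0$ denotes the kernel of the trace, then
$$\mathfrak g'(F)=\delta L^0,\qquad\mathfrak g'^*(F)=\delta^{-1}(L/F),$$
and the pairing is $tr_{L/F}$.

An element of $\mathfrak g(F)$ corresponding to $\delta z$ lies in $\mathfrak g(F)_{u+}$ for $u<val(\delta z)$. An element of $\mathfrak g^*(F)$ corresponding to $\delta^{-1}y$ lies in $\mathfrak g^*(F)_{u+}$ for $u<val(\delta^{-1}y)$. Indeed, by 3(3) this can be checked over $F(\delta)$, where $G=SL_p$. There one uses the point of the building defined by the valuation of $L(\delta)$.

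By 8(3), $L^0\cap\mathfrak o_L=L^0\cap\mathfrak p_L^{-1}$. Call this lattice $\Lambda$. Its annihilator in $L/F$ is the image of $\mathfrak p_L$. Let $\varphi$ be the characteristic function of $\delta\Lambda$. The Weyl group preserves valuations and $G$ is quasi-split, so $\varphi$ is invariant under $Aut(\mathbf G')$.

Let $f\in I_{cusp}(\mathfrak g(F),\mathbf G')$ have transfer $\varphi$. The function $\hat\varphi$ is supported on the image of $\delta^{-1}\mathfrak p_L$. By 7(1) and 7(2), we have $f\in FC_r(\mathfrak g(F))$ as soon as
$$val(\delta)-\frac1p<r<val(\delta).$$
These are the stated intervals. By Lemma 7(i), $\mathcal A^+$ acts on $f\neq 0$ through a nontrivial character. So $f$ is not even in $I\mathcal H_{r,r+}$. $\square$

## 11. Endoscopy and the spaces $FC(\mathfrak g(F))$

From now on $r=0$ and $p$ is good for $G$, hence for its endoscopic groups. By Proposition 6 and Lemma 5(i), the formula
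$$\Pi\varphi=\lim_{n\to\infty}(\mathbf{pq})^n\mathrm{Av}(\varphi)$$
defines a projection of $I(\mathfrak g(F))$ onto $FC(\mathfrak g(F))$. The limit is taken in a finite-dimensional space, so it commutes with all linear maps.

Lemma 7(ii), applied to the principal datum, shows that topological nilpotence of a regular semisimple element depends only on its stable class. Hence $\mathbf p$ preserves the kernel of every transfer. By 7(2), so does $\mathbf q$. If $G$ is quasi-split, $\mathbf p$, $\mathbf q$ and $\Pi$ therefore descend to $SI(\mathfrak g(F))$, on which $\mathcal A$ acts trivially. Lemma 7 and 7(2) now give

(1) if $G'$ is tame, transfer intertwines the operators $\mathbf p$, $\mathbf q$, $\Pi$ of $G$ with those of $G'$.

*Proof of Proposition C.* The operators $\mathbf p$ and $\mathbf q$ preserve each $I_{cusp}(\mathfrak g(F),\mathbf G')$, and their common fixed space lies in $I_{cusp}(\mathfrak g(F))$. This gives the decomposition in (i). The wild summands vanish by Proposition 8. Assertion (iii) follows from (1) by taking fixed spaces in the isomorphism of 7(1).

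The automorphisms of $G$ commute with $\mathbf p$ and $\mathbf q$ and preserve stable conjugacy. This gives the first part of (ii). Suppose that the image of $\varphi$ in $SI(\mathfrak g(F))$ is fixed by $\mathbf p$ and $\mathbf q$. Then $\Pi\varphi$ has the same image, and so does the component of $\Pi\varphi$ in $FC^{st}(\mathfrak g(F))$. This proves the second part. $\square$

## 12. The corresponding distributions

Let $f\in fc(\mathfrak g(F))$. For $\varphi\in I_{cusp}(\mathfrak g(F))$ one has $D^G_f(\varphi)=J^G_{ell}(f,\varphi)$. This consequence of the local trace formula [W5] is also used in [W1, §12], and it involves no condition on $p$.

The operators $\mathbf p$ and $\mathbf q$ are self-adjoint and fix all conjugates of $f$. Also $G_{AD,s,0+}$ fixes $FC_{s,0}$. Hence $D^G_f$ is invariant under $\mathbf p$, $\mathbf q$ and $\mathcal A^+$, and so under $\Pi$. We obtain
$$(1)\qquad D^G_f(\varphi)=J^G_{ell}(f,\Pi\varphi)\quad\text{for all }\varphi\in I(\mathfrak g(F)).$$
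In particular $D^G_f$ depends only on the class of $f$ in $FC(\mathfrak g(F))$.

**Proposition.** *Suppose $p$ good for $G$.*

*(i) If $G$ is quasi-split and $f\in FC^{st}(\mathfrak g(F))$, the distribution $D_f^G$ is stable.*

*(ii) Let $G'$ be tame, let $f\in FC(\mathfrak g(F),\mathbf G')$ and put $f'=f^{\mathbf G'}$. Then, for all $\varphi\in I(\mathfrak g(F))$,*
$$D^G_f(\varphi)=c(G,\mathbf G')\,D^{G'}_{f'}(\varphi^{\mathbf G'}).$$

*Proof.* If $\varphi$ has zero image in $SI(\mathfrak g(F))$, so does $\Pi\varphi$. Then $\Pi\varphi$ is orthogonal to $I^{st}_{cusp}(\mathfrak g(F))$, and (1) gives (i).

For (ii), only the $\mathbf G'$-component of $\Pi\varphi$ pairs with $f$. Using 7(1), 11(1), and formula (1) for both groups, we get
$$D^G_f(\varphi)=J^G_{ell}(f,\Pi\varphi)=c(G,\mathbf G')J^{G'}_{ell}\big(f',\Pi(\varphi^{\mathbf G'})\big)=c(G,\mathbf G')D^{G'}_{f'}(\varphi^{\mathbf G'}).\qquad\square$$
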